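\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\Qb}{\overline{\boldsymbol{Q}}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
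\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}

\title[Three exceptional values]{Gauss maps with three exceptional values\\
in Minkowski, Euclidean and de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Gauss map of a non-planar complete maxface, like that of a complete
minimal surface of finite total curvature, omits at most three values.
Osserman's problem asks whether three can occur. In de Sitter space we
solve the problem: complete CMC-1 faces with three exceptional values exist
in every positive genus. In Minkowski and Euclidean space we exclude three
exceptional values when the Weierstrass data are defined over a number
field. We deduce that, unless the fluxes of its ends are all parallel, a
surface of genus $\gamma$ with three exceptional values has a Gauss map of
degree at most $25(\gamma-1)$.
\end{abstract}
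\maketitle

\section*{Introduction}
Osserman \cite{O1} proved in 1964 that the Gauss map of a non-planar complete
minimal surface of finite total curvature in $\R^3$ omits at most three
values. The Gauss map of the catenoid omits two, and whether three is
possible is known as {\em Osserman's problem}. The upper bound uses only an
inequality between the degree of the Gauss map, the genus and the number of
ends. Umehara and Yamada \cite{UY} established the same inequality for
complete maxfaces in the Minkowski space $L^3$, so the bound and the problem
carry over to maxfaces.

The situation is similar for surfaces of constant mean curvature one (CMC-1)
in hyperbolic space \cite{CHR,K1}, and for complete CMC-1 faces in the
de Sitter space $S^3_1$, which satisfy the inequality by \cite{FRUYY}. As far
as we know, no example with three exceptional values has been found in any of
these four spaces.

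In $\R^3$, such an example must have positive genus \cite{O1}. If its genus is
one, its ends must be embedded (Gackstatter \cite{G}). Its total curvature is
at most $-20\pi$ (Weitsman--Xavier \cite{WX}, Fang \cite{Fang}).
Kawakami, Kobayashi and Miyaoka \cite{KKM} studied the estimates that hold
without the period condition, and without finite total curvature the sharp
bound is four (Fujimoto \cite{Fu}). Jorge and Mercuri \cite{JM} announced
the bound two by a differential-topological method, but the problem continues
to be listed as open \cite{Ma}. See \cite{K2} for a survey.

We approach the period condition through transcendence theory. Call a
surface {\em arithmetic\/} if its Weierstrass integrands are defined over the
field $\Qb$ of algebraic numbers. We show in Section~\ref{sec:arith} that for
an arithmetic complete maxface or minimal surface the Weierstrass integrals
are elementary. In Section~\ref{sec:exc} we use this to prove the following.
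{\em Let $f$ be a non-planar complete maxface in $L^3$, or complete minimal
surface of finite total curvature in $\R^3$, of genus $\gamma$, whose Gauss
map $g$ omits three values. Then $f$ is not arithmetic. Moreover, either the
flux vectors of the ends are all parallel, or}
\[
   \deg g\le 25(\gamma-1).
\]
The last assertion has no arithmetic hypothesis: we prove that a surface
violating it would be arithmetic. In particular, the Gauss map of a torus with
two non-parallel catenoidal ends omits at most two values, whatever the
number of ends. These results fall short of a full solution of Osserman's
problem in $L^3$ or in $\R^3$.

In de Sitter space we obtain the full solution (Section~\ref{sec:cmc}).
{\em The maximal number of exceptional values of the non-constant hyperbolic
Gauss map of a complete CMC-1 face is exactly three, and it is attained in
every positive genus.} The basic example is a torus with three embedded ends.
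The same torus admits a complete harmonic immersion into $\R^3$ of finite
total curvature whose Gauss map omits three values
(Section~\ref{sec:examples}). Hence the bound two cannot follow from the
saddle shape of a minimal surface and the behavior of its ends alone.

Our transcendence input is W\"ustholz's analytic subgroup theorem \cite{Wu},
applied in the Appendix. For differentials with simple poles, the statement
proved there goes back to Scholl \cite{Sc}, who used a theorem of
Waldschmidt. The device of pairing an algebraic group with its complex
conjugate is not new either; compare Bost--K\"unnemann \cite{BK}.

\section{Preliminaries}\label{sec:prelim}
Let $V$ be $\R^3$ or $L^3$, and extend its inner product $\inner{~}{~}$
bilinearly to $V^{\C}$. A {\em complete surface\/} $f\colon M\to V$ will mean
a connected, oriented, non-planar complete conformal minimal immersion of
finite total curvature if $V=\R^3$, and a connected, oriented, non-planar
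complete maxface in the sense of \cite{UY} if $V=L^3$. We write
$f=\Re\int\Phi$, where
\begin{equation}\label{eq:weier}
 \Phi=\bigl(1-g^2,\,i(1+g^2),\,2g\bigr)\omega
 \quad\text{or}\quad
 \Phi=\bigl(-2g,\,1+g^2,\,i(1-g^2)\bigr)\omega,
\end{equation}
respectively. The function $g$ is the Gauss map, and a value which $g$ does
not take on $M$ is called {\em exceptional}.

\begin{fact}[{\cite[\S9]{O2}, \cite[4.5, 4.8, 4.10]{UY}}]\label{fact:basic}
For a complete surface, $M=\Mb\setminus\{p_1,\dots,p_n\}$ with $\Mb$ a
compact Riemann surface, and $(g,\omega)$ is meromorphic on $\Mb$. The form
$\Phi$ has no zeros on $M$ and has a pole of order $m_j+1\ge2$ at $p_j$.
If $V=L^3$, then $|g(p_j)|\ne1$ for all $j$.
\end{fact}

Let $\gamma$ be the genus of $\Mb$. A generic component of $\Phi$ has
$2\deg g$ zeros, so
\begin{equation}\label{eq:degree}
  2\deg g=2\gamma-2+\sum_{j=1}^n(m_j+1)\ \ge\ 2\gamma-2+2n .
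\end{equation}

\begin{lemma}[Osserman]\label{lem:count}
A meromorphic function on $\Mb$ of degree $d\geq1$ with $2d\ge2\gamma-2+2n$
omits at most three values on $M$, and at most two if $\gamma=0$.
\end{lemma}
\begin{proof}
If $q$ values are omitted, the Riemann--Hurwitz formula gives
$n\ge qd-(2d+2\gamma-2)$. Hence $2d\ge(q-2)d+n$, and $q\le3$. If $\gamma=0$
and $q=3$, we get both $n\ge d+2$ and $d\ge n-1$, which is absurd.
\end{proof}

Let $w$ be any M\"obius transform of $g$. For the quadratic vectors in
\eqref{eq:weier}, the inner product of the values at $a$ and $b$ is
$\mp2(a-b)^2$. So we can write
\begin{equation}\label{eq:normal}
  \Phi=N(w)\,\eta,\qquad N(w)=N_0+N_1w+N_2w^2,\qquad
  \inner{N(a)}{N(b)}=(a-b)^2,
\end{equation}
with $N_k\in V^{\C}$ and a meromorphic $1$-form $\eta$. The order of $\Phi$
at $p$ is that of $\eta$ if $w(p)\ne\infty$, and that of $w^2\eta$ otherwise.
For $v\in V^{\C}$ we set
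\[
   P_v(w):=\inner{N(w)}{v}=P^{(0)}_v+P^{(1)}_vw+P^{(2)}_vw^2,
   \qquad\text{so that}\quad \inner{\Phi}{v}=P_v(w)\,\eta .
\]
By \eqref{eq:normal}, $v\mapsto P_v$ is an isomorphism onto the space $\Pol$
of polynomials of degree at most two, and
\begin{equation}\label{eq:disc}
   \inner{v}{v}=2P_v^{(0)}P_v^{(2)}-\tfrac12\bigl(P_v^{(1)}\bigr)^2 .
\end{equation}

Since $f$ is single-valued, the periods of $\Phi$ are purely imaginary. The
{\em flux\/} along a cycle is $\Im\oint\Phi$. In particular
$r_j:=\Res_{p_j}\Phi$ belongs to $V$, and $2\pi r_j$ is the flux of the end
$p_j$. We denote by $e(p)$ the local degree of $g$ at $p\in\Mb$, and put
$e_j=e(p_j)$. An end is embedded if and only if $m_j=1$. An embedded end is
called {\em catenoidal\/} if $e_j=1$, and {\em planar\/} if $e_j\ge2$.

\begin{lemma}\label{lem:res}
At a planar end, $r_j=0$. At a catenoidal end, $\inner{r_j}{r_j}\ne0$ and
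$r_j$ is perpendicular to the limiting tangent plane.
\end{lemma}
\begin{proof}
Choose $w$ with $w(p_j)=0$. Then $\eta$ has a double pole, and
$r_j=N_0\Res\eta+N_1\Res(w\eta)$. The null vector $N_0$ is not a multiple of
a real vector (in $L^3$, because $|g(p_j)|\ne1$), and its real and imaginary
parts span the limiting tangent plane. If $e_j\ge2$, the real vector $r_j$ is
a multiple of $N_0$, hence zero. If $e_j=1$, then $\inner{r_j}{N_0}=0$ and
$\inner{r_j}{r_j}=-2\Res(w\eta)^2\ne0$.
\end{proof}

\section{Arithmetic surfaces}\label{sec:arith}
\begin{definition}
A complete surface is {\em arithmetic\/} if there are a model of $\Mb$ over
$\Qb$ and a basis $v_1,v_2,v_3$ of the real vector space $V$ such that the
three forms $\inner{\Phi}{v_k}$ are defined over $\Qb$.
\end{definition}
This holds, for instance, if $\Mb$, $g$ and $\omega$ are defined over $\Qb$.
The notion is invariant under congruences and homotheties. The ends of an
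arithmetic surface are $\Qb$-points, since they are the poles of $\Phi$.

\begin{theorem}\label{thm:elem}
Let $f\colon M\to V$ be an arithmetic complete surface. Then there are
meromorphic functions $\varphi_1,\dots,\varphi_l$ on $\Mb$ without zeros or
poles on $M$, a $V^{\C}$-valued meromorphic function $h$ on $\Mb$ without
poles on $M$, and rational linear combinations $b_1,\dots,b_l\in V$ of
$r_1,\dots,r_n$, such that
\begin{equation}\label{eq:elem}
  \Phi=dh+\sum_{k=1}^l b_k\frac{d\varphi_k}{\varphi_k}.
\end{equation}
Thus, up to a translation, $f=\Re h+\sum_k b_k\log|\varphi_k|$.
\end{theorem}
\begin{proof}
The forms $\inner{\Phi}{v_k}$ have imaginary periods. Applying
Theorem~\ref{thm:app} in the Appendix to each of them, we obtain
\eqref{eq:elem} with some $b_k\in V^{\C}$. The divisors of the $\varphi_k$
generate a free abelian group. Replacing the $\varphi_k$ by suitable products
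of their integer powers, we may assume that their divisors are a basis of
this group. Then $r_j=\sum_k(\ord_{p_j}\varphi_k)\,b_k$, and the integer
matrix $(\ord_{p_j}\varphi_k)$ has rank $l$. So it has a rational left
inverse, which expresses the $b_k$ in terms of the $r_j$.
\end{proof}

\begin{corollary}\label{cor:flux}
For an arithmetic complete surface, the flux along any cycle is a linear
combination of the fluxes of the ends. The catenoid is the only embedded
arithmetic complete surface in $\R^3$.
\end{corollary}
\begin{proof}
The first assertion follows from \eqref{eq:elem}. The ends of an embedded
surface are embedded and parallel, say horizontal. By Lemma~\ref{lem:res} and
the first assertion, all fluxes are vertical. By P\'erez--Ros \cite{PR}, a
non-planar complete embedded minimal surface of finite total curvature with
vertical flux is a catenoid.
\end{proof}

\section{Exceptional values}\label{sec:exc}
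This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Let $f\colon M\to V$ be a complete surface of genus $\gamma$ whose Gauss map
$g$ has three exceptional values. Then
\begin{enumerate}
 \item\label{it:1} $f$ is not arithmetic, and
 \item\label{it:2} either $r_1,\dots,r_n$ span a subspace of dimension at
 most one, or $\deg g\le25(\gamma-1)$.
\end{enumerate}
\end{theorem}

The catenoid and the Lorentzian catenoid are arithmetic and have two
exceptional values. So two is the sharp bound for arithmetic surfaces.

From now on $f$ is as in the theorem, and $w$ is a M\"obius transform of $g$
whose exceptional values are $0$, $1$, $\infty$. Then $\eta$ has no zeros or
poles on $M$. We call an end $p_j$ {\em exceptional\/} if
$w(p_j)\in\{0,1,\infty\}$. Our main tool is the $1$-form
\begin{equation}\label{eq:Psi}
   \Psi:=\frac{(dw)^2}{w^2(w-1)^2\,\eta}.
\end{equation}

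\begin{lemma}\label{lem:Psi}
The form $\Psi$ is holomorphic on $\Mb$, and
\[
 \ord_p\Psi=\begin{cases}
   2\bigl(e(p)-1\bigr) &\text{if $p\in M$},\\
   m_j-1 &\text{if $p=p_j$ is an exceptional end},\\
   m_j+2e_j-1 &\text{if $p=p_j$ is any other end}.
 \end{cases}
\]
These numbers add up to $2\gamma-2$.
\end{lemma}
\begin{proof}
The quadratic differential $(dw)^2/(w^2(w-1)^2)$ has order $2(e(p)-1)$ where
$w\ne0,1,\infty$, and has order $-2$ where $w=0$ or $1$. At these points
$\eta$ has order $0$ or $-m_j-1$, according as $p\in M$ or $p=p_j$. Where
$w=\infty$, the differential $(dw)^2/(w-1)^2$ has order $-2$ and $w^2\eta$
has order $-m_j-1$.
\end{proof}

We define three positive numbers and a linear functional on $\Pol$ by
\[
  c_a:=\sum_{w(p_j)=a}\frac{e_j^2}{m_j}\quad(a=0,1,\infty),\qquad
  \ell(P):=c_0P(0)+c_1P(1)+c_\infty P^{(2)} .
\]

\begin{proposition}\label{prop:residue}
Let $v\in V^{\C}$. Suppose that there is a meromorphic function $h$ on $\Mb$,
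without poles on $M$, such that $\inner{\Phi}{v}-dh$ has at most simple
poles. Then $\ell(P_v)=0$.
\end{proposition}
\begin{proof}
In a local coordinate $t$ centered at $p_j$, write
\[
  \inner{\Phi}{v}=(\alpha t^{-m_j-1}+\cdots)\,dt,\qquad
  \Psi=(\beta t^{m_j-1}+\cdots)\,dt,
\]
where $\alpha$ and $\beta$ may vanish. Since $m_j\ge1$, the hypothesis gives
$h=-(\alpha/m_j)t^{-m_j}+\cdots$. Hence
$\Res_{p_j}(h\Psi)=-\alpha\beta/m_j$. Now $\alpha\beta$ is the coefficient of
$(dt)^2/t^2$ in
\[
   \inner{\Phi}{v}\Psi=\frac{P_v(w)\,(dw)^2}{w^2(w-1)^2}.
\]
It equals $e_j^2P_v(0)$, $e_j^2P_v(1)$ or $e_j^2P_v^{(2)}$ when $w(p_j)=0$,
$1$ or $\infty$, and it vanishes at the other ends. The form $h\Psi$ has
poles only at the ends, so the residue theorem gives $\ell(P_v)=0$.
\end{proof}

Let $\Sigma$ be the finite set of values of $w$ at the ends and at the branch
points of $w$. The next lemma shows that $\Sigma$ is algebraic once the
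degree is large compared with the genus.

\begin{lemma}\label{lem:rigid}
If $\Sigma$ contains a transcendental number, then $\deg g\le25(\gamma-1)$.
\end{lemma}
\begin{proof}
Let $b\in\Sigma$ be transcendental, and take a derivation $\delta$ of the
field $\C$ with $\delta b\ne0$. Extend it to $\C(w)$ by $\delta w=0$, and
then to the function field of $\Mb$. The last extension is unique, since the
function field is finite over $\C(w)$. We write $\eta=u\,dw$ and consider the
meromorphic function
\[
    \phi:=\delta u/u .
\]
Fix $p\in\Mb$, and put $a=w(p)$ and $e=e(p)$. We use the local coordinate
$t=(w-a)^{1/e}$, or $t=w^{-1/e}$ if $a=\infty$. On Laurent series in $t$,
\begin{equation}\label{eq:delta}
  \delta\Bigl(\sum_k x_kt^k\Bigr)
   =\sum_k(\delta x_k)t^k
    -\frac{\delta a}{e\,t^{e-1}}\,\frac{d}{dt}\sum_kx_kt^k,
\end{equation}
where $\delta\infty:=0$. Indeed, the right-hand side defines a derivation
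which extends $\delta|_{\C}$ and kills $w$. Write
$u=u_0t^k(1+\kappa t+\cdots)$ with $u_0\neq0$.

Suppose first that $a\notin\{0,1,\infty\}$. If $p\in M$ and $e=1$, then
$k=0$, and $\phi$ and $\delta\phi$ are holomorphic at $p$ by
\eqref{eq:delta}. Otherwise $k=\ord_p\eta-(e-1)<0$. In this case $\phi$ and
$\delta\phi$ have poles of order at most $e$ and $2e$, and the orders are
exactly these if $\delta a\ne0$. As $b\in\Sigma$, this happens at some point.
So $\phi$ and all the functions $\delta\phi-c\,\phi$ $(c\in\C)$ are
non-constant.

Next suppose that $a\in\{0,1,\infty\}$. Then $\delta a=0$, so
\begin{equation}\label{eq:jets}
  \phi=\text{const.}+(\delta\kappa)\,t+O(t^2),\qquad
  \delta\phi=\text{const.}+(\delta^2\kappa)\,t+O(t^2).
\end{equation}
Let $p$ be an embedded end. Then $\eta$ (or $w^2\eta$, if $a=\infty$) is a
constant multiple of $t^{-2}(1+\kappa t+\cdots)\,dt$. If the end is planar,
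Lemma~\ref{lem:res} gives $\kappa=0$. If it is catenoidal, $\kappa$ equals
$\Res\eta/\Res((w-a)\eta)$ (or $\Res(w^2\eta)/\Res(w\eta)$), which depends
only on the direction of $\Res_p\Phi$. By Lemma~\ref{lem:res}, $\kappa$
therefore has the same value $\kappa_a$ at all catenoidal ends over $a$. We
put $\kappa_a=0$ if there is no such end, and set
\[
  \psi_a:=\begin{cases}
    \phi&\text{if $\delta\kappa_a=0$},\\
    \delta\phi-(\delta^2\kappa_a/\delta\kappa_a)\,\phi&\text{otherwise}.
  \end{cases}
\]
By \eqref{eq:jets}, the non-zero form $d\psi_a$ vanishes at every embedded
end over $a$.

The poles of $d\psi_a$ lie at the branch points in $M$ and at the
non-exceptional ends. At such a point $p$, the order of the pole is at most
$2e(p)+1\le\frac52\ord_p\Psi$, by Lemma~\ref{lem:Psi}. So $d\psi_a$ has at
most $(1+\frac52)(2\gamma-2)=7(\gamma-1)$ zeros. Thus there are at most
$21(\gamma-1)$ embedded exceptional ends. Each remaining end satisfies
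$m_j+1\le3\ord_{p_j}\Psi$. Now \eqref{eq:degree} gives
\[
  2\deg g\le 2(\gamma-1)+42(\gamma-1)+6(\gamma-1)=50(\gamma-1).\qedhere
\]
\end{proof}

When $\Sigma$ is algebraic, the period condition determines the remaining
constants, provided that the ends carry enough flux.

\begin{lemma}\label{lem:alg}
Suppose that $\Sigma\subset\Qb\cup\{\infty\}$.
\begin{enumerate}
 \item\label{it:a} If $\inner{r_j}{r_j}\ne0$, then $\ell(P_{r_j})=0$.
 \item\label{it:b} If two of the vectors $r_j$ are linearly independent, then
 $f$ is arithmetic.
\end{enumerate}
\end{lemma}
\begin{proof}
A covering of the sphere branched only over algebraic points is defined over
$\Qb$ (see \cite[Chapter 6]{Se2}). So $\Mb$, $w$ and the ends are defined
over $\Qb$. The divisor of $\eta$ is supported on the ends, hence
$\eta=\mu\eta_1$ with $\mu\in\C\setminus\{0\}$ and $\eta_1$ defined over
$\Qb$. By \eqref{eq:normal},
\begin{equation}\label{eq:Pr}
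   P_{r_j}(a)=\Res_{p_j}\bigl((a-w)^2\eta\bigr)\qquad(a\in\C).
\end{equation}
So $P_{r_j}/\mu$ has algebraic coefficients, and
$\inner{r_j}{r_k}\in\mu^2\Qb$ by \eqref{eq:disc}.

In case (\ref{it:a}), the form $\inner{\Phi}{r_j}/\inner{r_j}{r_j}$ is thus
defined over $\Qb$. Its periods are imaginary because $r_j$ is real.
Theorem~\ref{thm:app} and Proposition~\ref{prop:residue} give
$\ell(P_{r_j})=0$.

In case (\ref{it:b}), let $r_1$ and $r_2$ be independent. Since $V$ contains
no totally null plane, one of the real numbers $\inner{r_j}{r_k}$
$(j,k\in\{1,2\})$ is non-zero. After a homothety it equals $\pm1$, and then
$\mu$ is algebraic. So $\eta$, $P_{r_1}$ and $P_{r_2}$ are defined over $\Qb$.

Give $\Pol$ the quadratic form \eqref{eq:disc}, and let $\overline P$ be the
polynomial whose coefficients are conjugate to those of $P$. The map
$T\colon\overline{P_v}\mapsto P_{\bar v}$ is a complex linear isometry of
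$\Pol$, and
\[
   T(\overline{P_{r_1}})=P_{r_1},\qquad T(\overline{P_{r_2}})=P_{r_2}.
\]
At most two isometries satisfy these equations. Indeed, an isometry fixing a
plane $z^\perp$ pointwise has the form $x\mapsto x+c\inner{x}{z}z$ with
$2c+c^2\inner{z}{z}=0$. Hence $T$ is one of finitely many solutions of a
system of polynomial equations over $\Qb$, so its matrix is algebraic.

Consequently, if $P_v$ has algebraic coefficients, then so does
$P_{v+\bar v}=P_v+T(\overline{P_v})$. The real vectors $v+\bar v$ obtained in
this way span $V$, and the forms
$\inner{\Phi}{v+\bar v}=P_{v+\bar v}(w)\eta$ are defined over $\Qb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f$ were arithmetic, then by Theorem~\ref{thm:elem} every $v\in V^{\C}$
would satisfy the hypothesis of Proposition~\ref{prop:residue}. Then $\ell$
would vanish on $\Pol$, whereas $\ell(1)=c_0+c_1>0$. This proves
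(\ref{it:1}).

If $\deg g>25(\gamma-1)$, then $\Sigma\subset\Qb\cup\{\infty\}$ by
Lemma~\ref{lem:rigid}. By (\ref{it:1}) and Lemma~\ref{lem:alg}, no two of the
$r_j$ are independent. This proves (\ref{it:2}).
\end{proof}

For a torus, the condition $\deg g>25(\gamma-1)$ is automatic, and we obtain:

\begin{corollary}\label{cor:torus}
Let $f$ be a complete surface of genus one with three exceptional values.
Then all of its catenoidal ends are parallel. If it has a catenoidal end, the
circle through the exceptional values is a great circle when $V=\R^3$, and is
orthogonal to the circle $\{|g|=1\}$ when $V=L^3$.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:main} and
Lemma~\ref{lem:res}. By Lemma~\ref{lem:Psi}, every end is exceptional and
$\Sigma=\{0,1,\infty\}$. Let $p_j$ be catenoidal. We may assume that
$w(p_j)=0$. By \eqref{eq:Pr}, $P_{r_j}=\alpha w^2-2\beta w$ with $\beta\ne0$,
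and Lemma~\ref{lem:alg} gives $c_1(\alpha-2\beta)+c_\infty\alpha=0$. So the
roots of $P_{r_j}$ are $0$ and the real number $w^*=1+c_\infty/c_1$.

As $r_j$ is real, complex conjugation exchanges the two null directions
$N(0)$ and $N(w^*)$ orthogonal to it. In terms of $g$, this conjugation is
$g\mapsto-1/\bar g$ in $\R^3$ and $g\mapsto1/\bar g$ in $L^3$. Thus the
circle $\{w\in\R\cup\{\infty\}\}$ passes through two distinct points which
are exchanged by that map, and the assertion follows.
\end{proof}

\section{Complete CMC-1 faces}\label{sec:cmc}
We regard de Sitter space as
\[
  S^3_1=\{XE_3X^*\,;\,X\in\SL(2,\C)\},\qquad
  E_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Completeness of a CMC-1 face is defined as for a maxface: outside a compact
set, the induced metric agrees with a complete Riemannian metric. We need two
facts.

\begin{fact}[\cite{AA,Fujimori}]\label{fact:rep}
Let $F$ be a holomorphic immersion of a covering surface of $M$ into
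$\SL(2,\C)$ such that
\[
   F^{-1}dF=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\omega,
   \qquad |g|\not\equiv1 .
\]
If $f=FE_3F^*$ is single-valued on $M$, then it is a CMC-1 face. Its induced
metric is $(1-|g|^2)^2|\omega|^2$, and its hyperbolic Gauss map is
$dF_{11}/dF_{21}$.
\end{fact}

\begin{fact}[\cite{FRUYY,UY2}]\label{fact:oss}
A complete CMC-1 face is defined on a compact Riemann surface of some genus
$\gamma$ with $n<\infty$ points removed. If its hyperbolic Gauss map $G$ is
meromorphic at the ends, then $2\deg G\ge2\gamma-2+2n$, with equality if and
only if all ends are properly embedded.
\end{fact}

\begin{theorem}\label{thm:deSitter}
A non-constant hyperbolic Gauss map of a complete CMC-1 face in $S^3_1$ omits
at most three values, and at most two if the genus is zero. For each
$\gamma\ge1$ there is a complete CMC-1 face of genus $\gamma$ whose
hyperbolic Gauss map omits exactly three values. For $\gamma=1$ it can be
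chosen to have three ends, all properly embedded.
\end{theorem}

The construction takes place on the hexagonal torus. Let $\wp$, $\zeta$,
$\sigma$ be the Weierstrass functions with $(\wp')^2=4\wp^3-1$. Their lattice
is
\begin{equation}\label{eq:lattice}
  \Gamma=\varpi\,(\Z+e^{i\pi/3}\Z),\qquad
  \varpi=2\int_{\varepsilon}^\infty\frac{dx}{\sqrt{4x^3-1}},\qquad
  \varepsilon=4^{-1/3}.
\end{equation}
By Legendre's relation and the rotational symmetry of $\Gamma$,
\begin{equation}\label{eq:quasi}
  \zeta(z+\lambda)=\zeta(z)+s\bar\lambda\quad(\lambda\in\Gamma),\qquad
  s:=\frac{2\pi}{\sqrt3\,\varpi^2}.
\end{equation}
Since $\wp''=6\wp^2$, each of the functions $\wp'\mp i$ has one triple zero
modulo $\Gamma$, located at a simple zero of $\wp$. So there is a meromorphic
function $G$ on $\C$ with
\begin{equation}\label{eq:G}
   G^3=\frac{\wp'-i}{\wp'+i},\qquad G(0)=1,\qquad\text{and then}\quad
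   \frac{G'}{G}=\frac{i}{\wp}.
\end{equation}
We have $G(z+\lambda)=\chi(\lambda)G(z)$ for a character $\chi$ of $\Gamma$
with $\chi^3=1$. It is non-trivial, since there is no elliptic function of
order one. Let $\Gamma_0$ be its kernel, and set
\[
    M_0:=(\C\setminus\Gamma)/\Gamma_0 .
\]
This is a torus with three punctures, and $G$ has degree three on
$\C/\Gamma_0$. By \eqref{eq:G}, $G^3=1$ exactly on $\Gamma$. Hence {\em the
values omitted by $G$ on $M_0$ are exactly the three cube roots of unity.}

We shall compare two members of the family of Lam\'e equations
\begin{equation}\label{eq:lame}
    y''=(2\wp+B)\,y\qquad(B\in\C).
\end{equation}

\begin{lemma}\label{lem:y}
For $B=0$, equation \eqref{eq:lame} has solutions $y_1,y_2$, meromorphic on
$\C$, with $y_1y_2'-y_1'y_2=1$ and $y_1/y_2=G$. Each translation in
$\Gamma_0$ multiplies the pair $(y_1,y_2)$ by $\pm1$.
\end{lemma}
\begin{proof}
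All zeros and poles of $\wp G$ are double, so it has a meromorphic square
root $y_+$ on $\C$. Put $y_-=y_+/G$. By \eqref{eq:G},
$y_\pm'/y_\pm=(\wp'\pm i)/(2\wp)$. Therefore
\[
  \frac{y_\pm''}{y_\pm}=3\wp-\frac{(\wp')^2+1}{4\wp^2}=2\wp .
\]
The Wronskian is $-i$, and multiplying both solutions by a constant makes it
$1$. The last assertion holds because $y_+^2$ and $G$ are
$\Gamma_0$-periodic.
\end{proof}

\begin{lemma}\label{lem:x}
For infinitely many $B>0$, equation \eqref{eq:lame} has solutions $x_1,x_2$,
meromorphic on $\C$, with $x_1x_2'-x_1'x_2=1$ and the following properties.
\begin{enumerate}
 \item Each translation in $\Gamma$ multiplies the column ${}^t(x_1,x_2)$ by
 a matrix in $\SU(1,1)$.
 \item At $z=0$, the function $x_1$ is holomorphic and $x_2$ has a simple
 pole.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<a<\varpi/2$ and $B=\wp(a)>0$, Hermite's functions
\[
   u_\pm(z)=\frac{\sigma(z\pm a)}{\sigma(z)}\,e^{\mp\zeta(a)z}
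\]
solve \eqref{eq:lame} (see \cite[Chapter XXIII]{WW}). They are independent,
since their zeros differ. By \eqref{eq:quasi}, for $\lambda\in\Gamma$,
\[
  u_\pm(z+\lambda)=\rho^{\pm1}u_\pm(z),\qquad
  \rho=\exp\bigl(sa\bar\lambda-\zeta(a)\lambda\bigr).
\]
The imaginary part of the exponent is $-(\zeta(a)+sa)\Im\lambda$, and
$\Im\lambda\in\frac{\sqrt3}{2}\varpi\Z$. The real function $\zeta(a)+sa$
tends to $+\infty$ as $a\to+0$. So there are infinitely many $a$ with
\[
   \tfrac{\sqrt3}{2}\,\varpi\,\bigl(\zeta(a)+sa\bigr)\in\pi\Z ,
\]
and for these $\rho$ is real for every $\lambda$.

Set $x_1=c(u_++u_-)$ and $x_2=c(u_+-u_-)$, where the constant $c$ makes the
Wronskian $1$. The translation by $\lambda$ acts by the real matrix
\[
  \frac12\begin{pmatrix}\rho+\rho^{-1}&\rho-\rho^{-1}\\
  \rho-\rho^{-1}&\rho+\rho^{-1}\end{pmatrix}\in\SU(1,1).
\]
Finally, $u_\pm=\pm\sigma(a)/z+O(1)$ at $z=0$, which gives the second
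property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deSitter}]
If the hyperbolic Gauss map has an essential singularity at an end, it omits
at most two values by Picard's theorem. Otherwise the upper bounds follow
from Fact~\ref{fact:oss} and Lemma~\ref{lem:count}.

For the examples, take the solutions in Lemmas~\ref{lem:y} and \ref{lem:x},
and define $F\colon\C\setminus\Gamma\to\SL(2,\C)$ by
\[
  F:=YX^{-1},\qquad
  Y=\begin{pmatrix}y_1&y_1'\\y_2&y_2'\end{pmatrix},\qquad
  X=\begin{pmatrix}x_1&x_1'\\x_2&x_2'\end{pmatrix}.
\]
The two differential equations give
\[
  F'=Y\begin{pmatrix}0&-B\\0&0\end{pmatrix}X^{-1}
    =B\begin{pmatrix}y_1x_2&-y_1x_1\\y_2x_2&-y_2x_1\end{pmatrix},\qquad
  F^{-1}F'=B\begin{pmatrix}x_1x_2&-x_1^2\\x_2^2&-x_1x_2\end{pmatrix}.
\]
Thus $F$ is an immersion of the form in Fact~\ref{fact:rep}, with
$g=x_1/x_2$ non-constant, $\omega=Bx_2^2\,dz$, and $dF_{11}/dF_{21}=G$. A
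translation in $\Gamma_0$ changes $F$ into $\pm FR^{-1}$ with $R\in\SU(1,1)$.
So $f=FE_3F^*$ is a CMC-1 face defined on $M_0$, whose hyperbolic Gauss map
$G$ omits exactly three values.

The induced metric is
\[
   ds^2=B^2\bigl(|x_2|^2-|x_1|^2\bigr)^2|dz|^2 .
\]
By Lemma~\ref{lem:x}, it is invariant under all of $\Gamma$, and near $z=0$
it is bounded below by a positive multiple of $|dz|^2/|z|^4$. Hence the
singular set is compact and $f$ is complete. Since $\deg G=3=n$ and
$\gamma=1$, equality holds in Fact~\ref{fact:oss}. So the three ends are
properly embedded.

For $\gamma\ge2$, take a sublattice $\Gamma_1\subset\Gamma_0$ with
$[\Gamma:\Gamma_1]\ge2\gamma-2$. Take a double covering of $\C/\Gamma_1$
branched at exactly $2\gamma-2$ points of $\Gamma/\Gamma_1$. It has genus
$\gamma$. Removing the points over $\Gamma/\Gamma_1$, we obtain a finite
unbranched covering of $M_0$. The pull-back of $f$ to this covering is the
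required surface.
\end{proof}

\section{Examples}\label{sec:examples}
The first example shows that the period condition can force a surface to be
non-arithmetic.

\begin{example}[Chen--Gackstatter surfaces]
The Chen--Gackstatter surface and its Lorentzian counterpart (see
\cite[Section 5]{UY}) are tori with one end, so $r_1=0$. If either were
arithmetic, $\Phi$ would be exact by Theorem~\ref{thm:elem}. But one complex
linear combination of the components of $\Phi$ has a single pole, which is
double. Its primitive would be an elliptic function of order one. So these
surfaces are not arithmetic.
\end{example}

In the remaining examples we use the notation of Section~\ref{sec:cmc}.

\begin{example}[Weierstrass data with one open period component]
\label{ex:pseudo}
For $0\le\tau\le1$, consider the form
\[
  \Phi_\tau:=\Bigl(\tfrac12(G^{-1}-G)\wp,\ \tfrac i2(G^{-1}+G)\wp,\
  \wp+\tau s\Bigr)dz ,
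\]
which is holomorphic on $M_0$. The form $\Phi_0$ is null, has no zeros on
$M_0$, and has double poles at the punctures. It is pseudo-algebraic in the
sense of \cite{KKM}, with Gauss map $G$. Its first two components are exact
on $M_0$, because \eqref{eq:G} gives
\[
    \Bigl(G^{\pm1}\,\frac{\wp'\pm i}{2\wp}\Bigr)'=G^{\pm1}\wp .
\]
By \eqref{eq:quasi}, the third component has the period $-s\bar\lambda$ along
$\lambda\in\Gamma_0$. Thus only the vertical periods prevent $\Phi_0$ from
solving Osserman's problem in $\R^3$.
\end{example}

\begin{example}[A harmonic torus with three exceptional values]
\label{ex:harm}
Set $f_\tau:=\Re\int\Phi_\tau\colon\C\setminus\Gamma\to\R^3$. This map is
harmonic. The third component of $f_1$ is $-\Re(\zeta(z)-s\bar z)$, which is
periodic by \eqref{eq:quasi}. So $f_1$ is defined on $M_0$.

We claim that every $f_\tau$ is an immersion. The Jacobian of the first two
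components has absolute value $\frac14|\wp|^2\bigl||G|^{-2}-|G|^2\bigr|$,
which is non-zero where $|G|\ne1$. Where $G=e^{i\theta}$, the function $\wp'$
is real by \eqref{eq:G}, so $|\wp|\ge\varepsilon$. On the other hand,
\eqref{eq:lattice} gives $\varpi>2\varepsilon^{-1/2}$, hence
$s<\pi\varepsilon/(2\sqrt3)<\varepsilon$. At such a point
\[
   \Phi_\tau=\bigl(-i\sin\theta,\ i\cos\theta,\ 1+\tau s/\wp\bigr)\wp\,dz,
   \qquad \Re(1+\tau s/\wp)>0 .
\]
The real and imaginary parts of the vector in parentheses are independent,
which proves the claim.

Let $\nu_\tau$ be the unit normal of $f_\tau$, depending continuously on
$\tau$, where $\nu_0$ corresponds to $G$ under stereographic projection. Let
$\alpha$ be a cube root of unity, regarded as a horizontal unit vector. The
set $\{\nu_\tau=\pm\alpha\}$ is the critical set of
$\inner{f_\tau}{\alpha}$, so it does not depend on $\tau$. By continuity, the
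sign at each of its points does not depend on $\tau$ either. Since $\nu_0$
omits $\alpha$, so does $\nu_1$.

At $\lambda\in\Gamma$, the form $\Phi_1$ has a double pole without residue,
and its leading coefficient is a null vector. So $f_1$ is complete, its ends
are embedded and asymptotic to planes, and $\nu_1$ extends real analytically
to the torus. In particular, the total curvature is finite. The second
fundamental form of a harmonic immersion is trace-free with respect to
$|dz|^2$, and the induced metric of $f_1$ has bounded dilatation. Hence the
Gaussian curvature is non-positive, and $\nu_1$ is an orientation-reversing
quasiregular map, so a branched covering of the sphere.

Thus $f_1\colon M_0\to\R^3$ is a complete quasiconformal harmonic immersion
of finite total curvature, in the sense of Alarc\'on--L\'opez \cite{AL},
whose Gauss map omits three values.
\end{example}

\appendix
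\section{A consequence of W\"ustholz's theorem}
We prove the statement used in Sections~\ref{sec:arith} and \ref{sec:exc}.

\begin{theorem}\label{thm:app}
Let $\Mb$ be a smooth projective curve over $\Qb\subset\C$, and let $M$ be
the complement of a non-empty finite set of $\Qb$-points. Let $\theta$ be a
rational $1$-form defined over $\Qb$ and regular on $M$. Suppose that
$\Re\oint_c\theta=0$ for every cycle $c$ in $M$. Then
\[
    \theta=dh+\sum_k b_k\frac{d\varphi_k}{\varphi_k},
\]
where $b_k\in\C$, and $h$, $\varphi_k$, $1/\varphi_k$ are rational functions
regular on $M$.
\end{theorem}

The proof rests on two known results.

\begin{fact}[{W\"ustholz \cite{Wu}; see \cite[Theorem 6.2]{HW}}]
\label{fact:ast}
Let $K$ be a connected commutative algebraic group over $\Qb$, and let
$u\in\Lie K_{\C}$ satisfy $\exp u\in K(\Qb)$. Then there is a connected
algebraic subgroup $H\subset K$ over $\Qb$ such that $u\in\Lie H_{\C}$, and
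such that every invariant $1$-form on $K$ over $\Qb$ which annihilates $u$
vanishes on $\Lie H$.
\end{fact}

\begin{fact}[{Rosenlicht; see \cite[Chapter V]{Se1}}]\label{fact:jac}
Let $\mathfrak m$ be an effective divisor with support $\Mb\setminus M$. The
generalized Jacobian $J$ of $(\Mb,\mathfrak m)$ is a connected commutative
algebraic group over $\Qb$. It is an extension of the Jacobian $A$ of $\Mb$
by a connected linear group $L$. There is a morphism $\iota\colon M\to J$
over $\Qb$ which lifts the Abel--Jacobi map, and $\iota^*$ is an isomorphism
from the invariant $1$-forms on $J$ onto the $1$-forms on $\Mb$ whose poles
are bounded by $\mathfrak m$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
Choose $\mathfrak m$ so that it bounds the poles of $\theta$, and write
$\theta=\iota^*\Theta$. A cycle $c$ in $M$ determines a period
$u_c\in\Lie J_{\C}$, with $\exp u_c=0$ and $\Theta(u_c)=\oint_c\theta$. The
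images of the $u_c$ in $\Lie A_{\C}$ form the period lattice of $A$.

Let $J'$, $L'$, $A'$, $\Theta'$ be obtained by applying complex conjugation
to all coefficients. They are again defined over $\Qb$. Conjugation induces
an antilinear bijection $u\mapsto u'$ of the complex Lie algebras, which
takes periods to periods, and $\Theta'(u')=\overline{\Theta(u)}$. Consider
the invariant form $\Xi=\Theta+\Theta'$ on $K=J\times J'$. By hypothesis,
\[
    \Xi(u_c,u_c')=2\Re\oint_c\theta=0 .
\]
Apply Fact~\ref{fact:ast} to $(u_c,u'_c)$ for $c$ in a basis of $H_1(M,\Z)$,
and let $H$ be the sum of the resulting subgroups. Then $\Xi$ vanishes on
$\Lie H$, and $\Lie H_{\C}$ contains all the vectors $(u_c,u_c')$.

The image of $\Lie H_{\C}$ in $\Lie A_{\C}\oplus\Lie A'_{\C}$ is a complex
subspace. It contains $(x,x')$ for all $x$ in the period lattice, hence by
real linearity for all $x\in\Lie A_{\C}$. So it contains both
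$i(x,x')=(ix,ix')$ and $(ix,(ix)')=(ix,-ix')$, and is therefore the whole
space. Thus $H$ maps onto $A\times A'$, which means that $L\times L'$ maps
onto $K/H$.

It follows that $K/H$ is a connected commutative linear group, that is, a
product of additive and multiplicative groups. The form $\Xi$ descends to an
invariant form on $K/H$. Such a form is a linear combination of the $dx_j$
and the $dy_k/y_k$, where $x_j$ and $y_k$ are the coordinates of the additive
and the multiplicative factors. Pulling it back by the morphism
$M\to J\times\{0\}\to K/H$, we obtain the required expression for $\theta$.
\end{proof}

\end{document}
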